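\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,booktabs,longtable,array}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setting}[theorem]{Setting}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\KKK}{\mathcal K}
\newcommand{\RRR}{\mathcal R}
\newcommand{\OOO}{\mathcal O}
\newcommand{\BBB}{\mathcal B}
\newcommand{\quot}{/\!\!/}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Res}{Res}

\title{On smooth Fano varieties of Picard number two}
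\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify, in every dimension, the smooth Fano varieties of Picard number two whose Cox ring has a single relation. The relation need not be general. In dimensions three, four and five there are 14, 71 and 184 deformation families. Four of the 71 are missing from the list of Hausen, Laface and Mauz.
\end{abstract}

\maketitle

\section{Introduction}

All varieties in this article are complex, and a normal projective variety is called Fano if its anticanonical class is ample. The smooth Fano varieties are known up to dimension three~\cite{IsPr,MM}. In arbitrary dimension and for Picard number two, complete descriptions exist for several special classes, among them toric varieties~\cite{Kl}, varieties with a torus action of complexity one~\cite{FaHaNi} and intrinsic quadrics~\cite{FaHa}.

A smooth Fano variety $X$ has a free divisor class group, and by~\cite{BCHM} its Cox ring
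$$
\RRR(X) \ = \ \bigoplus_{[D] \in \Cl(X)} \Gamma(X,\OOO_X(D))
$$
is finitely generated. It is a polynomial ring exactly when $X$ is toric. The next case is that of a \emph{hypersurface Cox ring}
$$
\RRR(X) \ = \ R_g \ = \ \CC[T_1,\dots,T_r]/\langle g\rangle,
\qquad
0 \ne g \in \langle T_1,\dots,T_r\rangle^2,
$$
with homogeneous $T_t$ and $g$. The degrees $w_t = \deg(T_t)$ and $\mu = \deg(g)$ are the \emph{specifying data} of $X$. Hausen, Laface and Mauz~\cite[Thm.~1.1]{HLM} gave a list of 67 specifying data for the smooth Fano fourfolds of Picard number two with a \emph{spread} hypersurface Cox ring, where spread means that the Newton polytope of $g$ contains all monomials of degree $\mu$. We drop both the restriction on the dimension and the assumption on $g$. It also turns out that the four-dimensional list has to be enlarged.

Let $X$ be of dimension $n$ and Picard number two. Then $\Cl(X) = \ZZ^2$ and $r=n+3$. We have $n \ge 3$, as the del Pezzo surfaces of Picard number two are toric. Write the $w_t$ as the columns of a matrix $Q$. We say that the specifying data are in \emph{standard form} if
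$$
Q \ = \
\left[
\begin{array}{ccc|c|ccc}
1 & \dots & 1 & \alpha & -b_1 & \dots & -b_q \\
-a_1 & \dots & -a_p & \beta & c_1 & \dots & c_q
\end{array}
\right],
\qquad
\mu \ = \ (d,e),
$$
where $p,q \ge 2$ and $c_j, e \ge 1$, and where
$$
0 = a_1 \le \dots \le a_p,
\qquad
0 = b_1 \le \dots \le b_q,
\qquad
c_j \le c_{j+1} \ \text{ if } \ b_j = b_{j+1}.
$$
The middle column is optional. If it is present, we require $\alpha,\beta \ge 1$ and $\mu = k(\alpha,\beta)$ with an integer $k \ge 2$. If it is absent, we set $\alpha=\beta=0$. The columns are named $u_1,\dots,u_p$, then $v_0$, then $v_1,\dots,v_q$, and $J$ is the set of indices of the $v_j$ that are present. By a \emph{weight system} we mean a tuple $(c_1,\dots,c_q;e)$ of positive integers such that the $c_j$ are pairwise coprime divisors of $e$, all different from $e$.

\begin{theorem}\label{thm:main}
Let $n \ge 3$. Up to renumbering and automorphisms of $\ZZ^2$, the specifying data of the smooth Fano $n$-folds of Picard number two with a hypersurface Cox ring are precisely the data in standard form with $n+3$ columns that satisfy
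\begin{align}
d + b_1 + \dots + b_q \ &< \ p + \alpha, \tag{F1}\label{F1}\\
e + a_1 + \dots + a_p \ &< \ \beta + c_1 + \dots + c_q \tag{F2}\label{F2}
\end{align}
and are of one of the following six types. The middle column is present in Type~2, optional in Type~6 and absent otherwise.
\begin{description}
\item[Type 1] All $a_i$ vanish, all $c_j$ equal one, $d \ge 1$ and $p,q \ge 3$.
\item[Type 2] All $a_i$ vanish and $c_1 = \dots = c_q = 1$.
\item[Type 3] All $a_i$ vanish, $d=0$, $q \ge 4$ and $b_2 = 0 < b_q$. Moreover, $(c_1,\dots,c_q;e)$ is a weight system with $c_j=1$ whenever $b_j>0$.
\item[Type 4] All $a_i$ vanish, $d=-h<0$, and $(c_1,\dots,c_q;e)$ is a weight system with $c_j=1$ whenever $v_j \notin \QQ\mu$. Moreover:
\begin{enumerate}
\item[(a)] At least three indices $j$ satisfy $b_j/c_j \ge h/e$. If there are just three, and equality holds for exactly two of them, say $j,j'$, then $e=c_jc_{j'}$.
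\item[(b)] For every integer $0 \le b < h/e$, the column $((e-1)b-h,1)$ occurs in $Q$ at least as often as the column $(-b,1)$.
\end{enumerate}
\item[Type 5] All $b_j$ vanish, $d=0$, $q \ge 5$, and $(c_1,\dots,c_q;e)$ is a weight system.
\item[Type 6] We have $a_2>0$, $b_2=0<b_q$ and $d \ge 0$. The numbers $\det(u_i,v_j)$, where $j \in J$, are positive. For fixed $i$ they are pairwise coprime divisors of $e+a_id$. For fixed $j$ with $v_j \notin \QQ\mu$ they are pairwise coprime.
\end{description}
For each of these data, a general $g$ of degree $\mu$ defines the Cox ring of a smooth Fano variety, and all smooth Fano varieties having these data lie in one irreducible smooth family. Distinct data give varieties that are not deformation equivalent, with one exception: in Types~1 and~2 with $b_q=0$ one may exchange the two coordinates of $\ZZ^2$.
\end{theorem}

Deformation equivalence refers to smooth projective families of Fano varieties over a connected base. The inequalities \eqref{F1} and \eqref{F2} say that both coordinates of the anticanonical class $-\KKK = w_1+\dots+w_r-\mu$ are positive.

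In Types~1 to~4 the variety is fibered over $\PP_{p-1}$. It is an ample divisor in a projectivized split vector bundle in Type~1, and a $k$-fold cover of such a bundle in Type~2. Type~5 consists of projectivized split bundles over weighted hypersurfaces. In Type~6 both elementary contractions are birational.

In a given dimension the theorem leaves a finite enumeration, with the bounds of Proposition~\ref{prop:bounds}. We carry it out for $n \le 5$. For a weight system set $\sigma := e - \sum (c_j-1)$. Omitting the weights equal to one, the weight systems with $\sigma \le 5$ are
\begin{equation}\label{eq:ws}
\begin{array}{c|c|c|c}
\sigma=2 & \sigma=3 & \sigma=4 & \sigma=5 \\ \hline
(\,;2) & (\,;3),\ (2;4),\ (2,3;6) & (\,;4),\ (3;6) & (\,;5),\ (2;6),\ (4;8),\ (2,5;10)
\end{array}
\end{equation}
Let $W_q$ be the set of weight systems with $q$ weights and $\sigma<q$. So $W_4$, $W_5$ and $W_6$ have 4, 6 and 10 elements.

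In the table below, $b$ is the unordered list of the non-zero $b_j$, and $|b|$ is their sum. We put $\BBB_2 = \{(1),(2),(1,1)\}$ and $\BBB_3 = \BBB_2 \cup \{(3),(1,2)\}$. In Type~4 all $c_j$ equal one unless the $v_j$ are displayed. In Type~6 only $b_q$ is non-zero among the $b_j$. There, for $p=2$, we have $b_q=1$ and $d=0$, and we list $(a_2;c_1,\dots,c_q;e)$, with exponents denoting repetition. For $p=3$ we have $c_1=\dots=c_{q-1}=1$.

\begin{theorem}\label{thm:low}
The smooth Fano varieties of Picard number two with a hypersurface Cox ring fall into 14 deformation families in dimension three, 71 in dimension four and 184 in dimension five. Their specifying data are the following.
{\upshape\small
\begin{longtable}{ccc>{\raggedright\arraybackslash}p{7.7cm}r}
\toprule
$n$ & Type & $(p,q)$ & Data & Number \\
\midrule
\endhead
3 & 1 & $(3,3)$ & $b=\emptyset$, $d \le e \le 2$; or $b=(1)$, $d=1$, $e \le 2$ & 5\\
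 & 2 & $(3,2)$ & $k=2$, $\beta=1$, $\alpha+b_2 \le 2$ & 3\\
 & 3 & $(2,4)$ & $W_4$, $b=(1)$ & 4\\
 & 6 & $(2,4)$ & $(e-1;1^3,e;e)$ for $e=2,3$ & 2\\
\midrule
4 & 1 & $(4,3)$ & $b \in \BBB_2 \cup \{\emptyset\}$, $d \le 3-|b|$, $e \le 2$ & 14\\
 & 1 & $(3,4)$ & $b=(1)$, $d=1$, $e \le 3$ & 3\\
 & 2 & $(4,2)$ & $k=2$, $\beta=1$, $\alpha+b_2 \le 3$ & 6\\
 & 2 & $(3,3)$ & $b=\emptyset$, and $k=2$, $\alpha \le \beta \le 2$ or $k=3$, $\alpha=\beta=1$ & 4\\
 & 2 & $(3,3)$ & $b=(1)$, $k=2$, $\alpha=1$, $\beta \le 2$ & 2\\
 & 3 & $(2,5)$ & $W_5$, $b=(1)$ & 6\\
 & 3 & $(3,4)$ & $W_4$, $b \in \BBB_2$ & 12\\
 & 4 & $(3,4)$ & $b=(1,1,h)$, $h<e \le 3$ & 3\\
 & 4 & $(3,4)$ & $v_j=(0,1),(-1,1),(-1,2),(-2,1)$; $\mu=(-2,4)$ & 1\\
 & 5 & $(2,5)$ & $W_5$, $a_2<5-\sigma$ & 11\\
 & 6 & $(2,5)$ & $(e-1;1^4,e;e)$ for $e=2,3,4$; $(1;1^4,2;4)$; $(1;1^3,3,2;6)$ & 5\\
 & 6 & $(3,4)$ & $a_2=a_3=1$, and $v_q=(-1,2)$, $\mu=(0,2),(1,2)$ or $v_q=(-2,3)$, $\mu=(0,3)$ & 3\\
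 & 6 & $(3,3)$ & $a_2=a_3=1$, $v_0=(1,1)$, $v_q=(-1,2)$, $\mu=(2,2)$ & 1\\
\midrule
5 & 1 & $(5,3)$ & $b \in \BBB_3 \cup \{\emptyset\}$, $d \le 4-|b|$, $e \le 2$ & 26\\
 & 1 & $(4,4)$ & $b=\emptyset$, $d \le e \le 3$; or $b \in \BBB_2$, $d \le 3-|b|$, $e \le 3$ & 18\\
 & 1 & $(3,5)$ & $b=(1)$, $d=1$, $e \le 4$ & 4\\
 & 2 & $(5,2)$ & $k=2$, $\beta=1$, $\alpha+b_2 \le 4$ & 10\\
 & 2 & $(4,3)$ & $k=2$, $b \in \BBB_2 \cup \{\emptyset\}$, $\alpha \le 3-|b|$, $\beta \le 2$ & 14\\
 & 2 & $(4,3)$ & $k=3$, $b \in \{\emptyset,(1)\}$, $\alpha=\beta=1$ & 2\\
 & 2 & $(3,4)$ & $k=2$, $b=(1)$, $\alpha=1$, $\beta \le 3$ & 3\\
 & 3 & $(2,6)$ & $W_6$, $b=(1)$ & 10\\
 & 3 & $(3,5)$ & $W_5$, $b \in \BBB_2$ & 18\\
 & 3 & $(4,4)$ & $W_4$, $b \in \BBB_3$ & 20\\
 & 4 & $(3,5)$ & $b=(1,1,1)$, $h=1$, $e=2,3,4$ & 3\\
 & 4 & $(4,4)$ & $v_j$ and $\mu$ as in the four cases of Type 4 for $n=4$ & 4\\
 & 4 & $(4,4)$ & $b=(1,2,h)$, $h \le e$, $e=2,3$ & 5\\
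 & 4 & $(4,4)$ & $v_j=(0,1),(-1,2),(-2,1),(-2,1)$; $\mu=(-2,4)$ & 1\\
 & 5 & $(2,6)$ & $W_6$, $a_2<6-\sigma$ & 21\\
 & 5 & $(3,5)$ & $W_5$, $a_2+a_3<5-\sigma$ & 12\\
 & 6 & $(2,6)$ & $(e-1;1^5,e;e)$ for $e=2,3,4,5$; $(1;1^5,2;4)$; $(1;1^4,3,2;6)$; $(1;1^5,3;6)$; $(2;1^4,2,3;6)$ & 8\\
 & 6 & $(3,5)$ & $a_2=a_3=1$, and $v_q=(-1,2)$, $\mu=(0,2),(1,2)$ or $v_q=(-2,3)$, $\mu=(0,3)$ & 3\\
 & 6 & $(3,5)$ & $a_2=1$, $a_3=2$, $v_q=(-1,3)$, $\mu=(1,3)$ & 1\\
 & 6 & $(3,4)$ & $a_2=a_3=1$, $v_0=(1,1)$, $v_q=(-1,2)$, $\mu=(2,2)$ & 1\\
\bottomrule
\end{longtable}}
\end{theorem}

We relate this to earlier work. All numbers quoted from~\cite{HLM} refer to the arXiv version.

\begin{corollary}\label{cor:four}
The specifying data of the smooth Fano fourfolds of Picard number two with a hypersurface Cox ring, spread or not, are the 67 of~\cite[Thm.~1.1]{HLM} and the following four.
$$
\begin{array}{ccccr}
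\toprule
\text{\upshape No.} & [w_1,\dots,w_7] & \mu & -\KKK & \KKK^4 \\
\midrule
68 & \left[\begin{smallmatrix} 1&1&1&1&1&0&-1\\ 0&0&0&0&1&1&1\end{smallmatrix}\right] & (2,2) & (2,1) & 130\\[3pt]
69 & \left[\begin{smallmatrix} 1&1&1&1&2&0&-1\\ 0&0&0&0&1&1&1\end{smallmatrix}\right] & (4,2) & (1,1) & 30\\[3pt]
70 & \left[\begin{smallmatrix} 1&1&1&1&1&0&-2\\ 0&0&0&0&1&1&1\end{smallmatrix}\right] & (2,2) & (1,1) & 80\\[3pt]
71 & \left[\begin{smallmatrix} 1&1&0&0&0&0&0\\ 0&0&1&1&1&1&1\end{smallmatrix}\right] & (0,4) & (2,1) & 32\\
\bottomrule
\end{array}
$$
\end{corollary}

\begin{remark}
The four additional families come from classical constructions. Nos.~68 and~69 are double covers of the blow-up of $\PP_4$ in a point. No.~70 is a double cover of the bundle $\PP(\OOO \oplus \OOO(2))$ over $\PP_3$. No.~71 is the product of $\PP_1$ and a quartic threefold. A general relation is spread, so these families satisfy the hypotheses of~\cite[Thm.~1.1]{HLM} and are omissions there.
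\end{remark}

\begin{remark}
The Cox rings of Fano threefolds of Picard number two were computed in~\cite{DHHKL}, starting from the list of Mori and Mukai. Our 14 families are the numbers 1, 2, 3, 5, 6, 8, 11, 18, 24 and 28 to 32 in the Picard number two table of~\cite{MM}; the proof does not use that table. B\"auerle and Mauz~\cite{BaMa} classify the locally factorial Fano fourfolds of Picard number two with a hypersurface Cox ring and a torus action of complexity one. They also show how to pass from a special to a general relation if $\mu$ is semiample and interior to the moving cone~\cite[Prop.~3.2]{BaMa}.
\end{remark}

Theorem~\ref{thm:main} also determines the growth of the number of families.

\begin{corollary}\label{cor:growth}
The number $N(n)$ of deformation families of smooth Fano $n$-folds of Picard number two with a hypersurface Cox ring satisfies $\log N(n) \sim \pi\sqrt{2n/3}$ for $n \to \infty$.
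\end{corollary}

We use the combinatorial framework of~\cite{ADHL,HLM}, and Lemmas~\ref{lem:basic} and~\ref{lem:generate} are essentially taken from~\cite{HLM}. The case analysis of~\cite{HLM} rests on the smoothness of all small $\QQ$-factorial modifications of a smooth Fano fourfold. We work on the Fano model only. The two main steps are Propositions~\ref{prop:notample} and~\ref{prop:ample}. They derive the standard form from the Fano condition, and the first one also turns smoothness for an arbitrary $g$ into conditions on the degrees.

\tableofcontents

\section{Factorial hypersurface rings}

This section supplies the factoriality criterion used for the existence part of Theorem~\ref{thm:main}. Let $S=\CC[T_1,\dots,T_r]$ be graded by a finitely generated free abelian group $K$, with $\deg(T_t)=w_t$. We always assume the grading to be \emph{pointed}, which means that some linear form is positive on all $w_t$. For $g \in S_\mu$ we write $R_g=S/\langle g \rangle$. Monomials are identified with their exponent vectors.

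\begin{lemma}\label{lem:irred}
Let $A$ be a finite set of monomials without a common factor whose convex hull is of dimension at least two. Then a general linear combination of the monomials of $A$ is irreducible.
\end{lemma}

\begin{proof}
On $(\CC^*)^r$ the monomials span a base point free linear system whose image is of dimension at least two. By Bertini's theorems~\cite[Thm.~6.3]{Jo}, its general member is reduced and irreducible. Moreover, no variable divides a general combination.
\end{proof}

We use the following theorem of Ravindra and Srinivas~\cite[Thm.~1]{RaSr}: if $W$ is a normal projective variety of dimension at least four and $D$ is a general member of an ample, base point free linear system on $W$, then the restriction $\Cl(W) \to \Cl(D)$ is an isomorphism. It was applied to Cox rings of hypersurfaces in~\cite{ArLa}. The next statement is a variant of Dolgachev's criterion~\cite{Do}; compare~\cite[Prop.~4.11]{HLM}.

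\begin{proposition}\label{prop:ufd}
Assume that the convex hull $\Delta$ of the monomials of $S_\mu$ is of dimension at least four, and that for general $g \in S_\mu$ all restrictions $g|_{T_t=0}$ are irreducible. Then, for general $g$, the ring $R_g$ is factorial and all $T_t$ are prime in $R_g$.
\end{proposition}

\begin{proof}
A decomposition of $g$ into non-constant factors is homogeneous and would induce one of $g|_{T_1=0}$. Thus $R_g$ is a domain, and the $T_t$ are prime by assumption. By Nagata's criterion it suffices to show that $V(g) \cap (\CC^*)^r$ has a factorial coordinate ring.

Let $W$ be the normal projective toric variety of $\Delta$, taken with respect to the saturated sublattice of $\ZZ^r$ parallel to $\Delta$. The lattice points of $\Delta$ are the monomials of $S_\mu$, so $S_\mu$ is the space of sections of an ample, base point free line bundle on $W$. Let $D \subseteq W$ be the divisor of a general $g$, and let $D_0$ be its intersection with the open torus. Then $D_0$ is smooth and affine. The group $\Cl(W)$ is generated by the boundary divisors and surjects onto $\Cl(D)$, which gives $\Cl(D_0)=0$. The assertion follows, because $V(g) \cap (\CC^*)^r$ is the product of $D_0$ and a torus.
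\end{proof}

\begin{corollary}\label{cor:ufd}
Let $A$, $B$, $C$ be disjoint sets of variables, having $p \ge 2$, $m_0$ and $m_+$ elements. Assume that $S_\mu$ contains a power of each variable of $B$ and, for all $x \in A$ and $y \in C$, a monomial $x^\xi y^\eta$ with $\xi,\eta>0$. Assume further that either $m_+=0$ and $m_0 \ge 5$, or
$$
m_+ \ge 1, \qquad m_0+m_+ \ge 3, \qquad m_0+p \ge 3, \qquad p+m_0+m_+ \ge 6.
$$
If $m_0=2$ and $C=\{y\}$, assume in addition that $g|_{y=0}$ is irreducible for general $g \in S_\mu$. Then the conclusion of Proposition~\ref{prop:ufd} holds.
\end{corollary}

\begin{proof}
Consider subsets $A' \subseteq A$, $B' \subseteq B$, $C' \subseteq C$ with $A' \ne \emptyset$, and let $\Delta'$ be the convex hull of the given monomials in these variables. If $C'$ is empty, then $\dim \Delta' = |B'|-1$. Otherwise, take the monomials $x^\xi y^\eta$ along a spanning tree of the complete bipartite graph on $A'$ and $C'$. Together with the powers from $B'$ they are linearly independent vectors, and so
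$$
\dim \Delta' \ \ge \ |A'|+|B'|+|C'|-2.
$$
Using all of $A$, $B$, $C$, we obtain $\dim \Delta \ge 4$.

Now delete one variable $T_t$. Then the remaining monomials span a polytope of dimension at least two, except possibly for $m_0=2$ and $C=\{T_t\}$, which is covered by the extra assumption. They have no common factor: after deleting any two variables, either an element of $B$ is left, or one of $A$ and one of $C$ are left. By Lemma~\ref{lem:irred}, the general $g|_{T_t=0}$ is irreducible.
\end{proof}

\section{Mori dream spaces}

We recall how a variety is recovered from its Cox ring and then derive the standard form. Let $R_g$ be factorial with $0 \ne g \in \langle T_1,\dots,T_r\rangle^2$; Cox rings with a free class group are always factorial. As minimal generators, the $T_t$ are irreducible, hence pairwise non-associated primes. The torus $H=\Spec \CC[K]$ acts on $\bar X = V(g) \subseteq \CC^r$. For $z \in \bar X$ and $w \in K$ set
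$$
\omega_z \ := \ \cone(w_t; \ z_t \ne 0),
\qquad
\bar X^{ss}(w) \ := \ \{z \in \bar X; \ w \in \omega_z\}.
$$
The isotropy group of $z$ is trivial if and only if the $w_t$ with $z_t \ne 0$ generate $K$. For the following we refer to~\cite[Secs.~3.2, 3.3]{ADHL} and~\cite[Props.~3.3, 3.5, 3.7]{HLM}.

\begin{proposition}\label{prop:mds}
In the above notation, the following holds.
\begin{enumerate}
\item[(i)] Let $R_g$ be the Cox ring of a normal projective variety $X$. Then $\hat X := \bar X^{ss}(w)$ is the same set for all ample $w$, its complement in $\bar X$ is of codimension at least two, and $X = \hat X \quot H$. The semiample cone is $\lambda = \bigcap_{z \in \hat X} \omega_z$, the ample cone is its relative interior $\lambda^\circ$, and $-\KKK = w_1+\dots+w_r-\mu$. The variety $X$ is smooth if and only if $\hat X$ is smooth and $H$ acts freely on $\hat X$. In that case $\lambda$ is of full dimension.
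\item[(ii)] Assume that $H$ acts freely on $\bar X$ outside a closed set of codimension at least two, and that $w$ is an interior point of $\bigcap_t \cone(w_s; \ s \ne t)$. Then $\bar X^{ss}(w) \quot H$ is a normal projective variety with class group $K$ and Cox ring $R_g$, and $w$ is ample on it.
\end{enumerate}
\end{proposition}

\begin{setting}\label{set}
Let $X$ be a smooth Fano variety of dimension $n \ge 3$ with $\Cl(X)=\ZZ^2$ and hypersurface Cox ring $R_g$. The effective cone is the union of $\lambda^\circ$ and two closed cones $\lambda^-$ and $\lambda^+$, which lie clockwise and counter-clockwise from $\lambda^\circ$. We rename the variables. Those with degree in $\lambda^-$ are $x=(x_1,\dots,x_p)$, of degrees $u_1,\dots,u_p$. Those with degree in $\lambda^+$ are $y=(y_1,\dots,y_q)$, of degrees $v_1,\dots,v_q$. By Lemma~\ref{lem:basic} there is at most one further variable; we call it $y_0$ and its degree $v_0$. As before, $J$ is the set of indices of all the $y_j$.

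Reversing the orientation if necessary, we assume $\mu \notin \lambda^-$. Then $\det(u_i,\mu)$ and $\delta_{ij} := \det(u_i,v_j)$ are positive for all $i$ and all $j \in J$. We call $v_j$, and also $y_j$, \emph{inner}, \emph{pure} or \emph{outer} according as $\det(v_j,\mu)$ is positive, zero or negative. Let $m_0$ be the number of pure and $m_+$ the number of outer variables. Finally, $u$ and $v$ denote the primitive generators of the rays $\lambda \cap \lambda^-$ and $\lambda \cap \lambda^+$.
\end{setting}

The next two lemmas correspond to~\cite[Props.~2.4, 2.8 and Lemmas~5.6, 5.7]{HLM}. We include the short proofs.

\begin{lemma}\label{lem:basic}
In Setting~\ref{set}, the following holds.
\begin{enumerate}
\item[(i)] At most one variable has its degree in $\lambda^\circ$. If $y_0$ is such a variable, then $g$ has a monomial $y_0^k$ with $k \ge 2$.
\item[(ii)] The set $\hat X$ consists of the points of $\bar X$ with $x \ne 0$ and $y \ne 0$, and $p,q \ge 2$.
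\item[(iii)] Each bounding ray of $\lambda$ is of the form $\omega_z$ with $z \in \bar X$.
\item[(iv)] We have $m_0+m_+ \ge 3$. If $\mu \in \lambda^\circ$, then also $m_0+p \ge 3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the coordinate subspace of the variables with degree in $\lambda^\circ$. A point $z \ne 0$ of $\bar X$ in this subspace would lie in $\hat X$, although $\omega_z$ does not contain $\lambda$. So $g$ has no zero there except the origin, which gives~(i). A cone $\omega_z$ contains $\lambda$ if and only if $x \ne 0$ and $y \ne 0$ at $z$. As $\bar X \setminus \hat X$ contains no divisor, (ii) follows.

A bounding ray of $\lambda$ bounds one of the finitely many $\omega_z$ with $z \in \hat X$. Replacing by zero all coordinates of $z$ whose degree is off that ray gives a point in the closure of $H \cdot z$. This proves~(iii).

Every monomial of $g$ involves a pure or an outer variable. If $m_0+m_+ \le 2$, then $g \in \langle T,T'\rangle$ for two variables $T \ne T'$. Since $T$ is prime in $R_g$, the polynomial $g|_{T=0}$ is irreducible, so it is a scalar multiple of $T'$. But $g$ has no linear term. For $\mu \in \lambda^\circ$ the same argument applies with the opposite orientation.
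\end{proof}

\begin{lemma}\label{lem:generate}
In Setting~\ref{set}, let $i \ne i'$ and let $j \ne j'$ be in $J$.
\begin{enumerate}
\item[(i)] We have $\mu \in \ZZ u_i + \ZZ v_j$. If $v_j$ is inner, then $\delta_{ij}=1$.
\item[(ii)] The degrees $u_i,v_j,v_{j'}$ generate $\ZZ^2$.
\item[(iii)] If $v_j$ is not pure, then $u_i,u_{i'},v_j$ generate $\ZZ^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (i) is clear for $j=0$. Let $j \ge 1$ and suppose that $u_i,v_j$ do not generate $\ZZ^2$. Then the point with $x_i=y_j=1$ and all other coordinates zero is not in $\hat X$. So $g$ has a monomial in $x_i,y_j$, and in particular $v_j$ is not inner.

For (ii), put $x_i=1$ and all other variables except $y_j,y_{j'}$ equal to zero. Then $g$ becomes a polynomial in two variables. It vanishes at the origin, because $\mu \notin \QQ u_i$, and hence has a further zero. At this zero $y \ne 0$, since the only monomial of $g$ in $x_i,y_0$ is $y_0^k$. So we have found a point of $\hat X$, and its isotropy group is trivial. For (iii), put $y_j=1$ and argue in the same way with $x_i,x_{i'}$.
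\end{proof}

Now the Fano condition enters. By Lemma~\ref{lem:basic}~(iii) we may assume $u_1 \in \cone(u)$ and $v_1 \in \cone(v)$. Suppose that $\det(u_i,v)=1$ holds for all $i$. Then, in the basis $(u_1,v)$ and after renumbering, the data are in standard form and $\lambda$ is the positive quadrant. Thus $-\KKK \in \lambda^\circ$ amounts to \eqref{F1} and \eqref{F2}. The next two propositions show that we can always reach this situation.

\begin{proposition}\label{prop:notample}
In Setting~\ref{set}, assume $\mu \in \lambda^+$. Then the following holds.
\begin{enumerate}
\item[(i)] We have $\det(u_i,v)=1$ for all $i$.
\item[(ii)] The degree $\mu$ differs from all generator degrees.
\item[(iii)] If $\mu \in \cone(v)$, then $m_0 \ge 2$.
\item[(iv)] If an inner degree $v'$ occurs $s$ times among $v_1,\dots,v_q$, then there are at least $s$ indices $j$ such that $v_j$ is outer and $\mu - v_j \in \ZZ_{>0}v'$.
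\end{enumerate}
\end{proposition}

\begin{proof}
There is no variable $y_0$, so we write points as $(x,y)$. Let $v'$ be $v$ or an inner degree, and let $P=(0,y) \in \bar X$ satisfy $\omega_P = \cone(v')$. We have $\det(\mu,v') \le 0 < \det(u_i,v')$. So a monomial of $g$ that involves some $x_i$ also involves a $y_j$ with degree off $\cone(v')$. This gives
\begin{equation}\label{eq:line}
(x,y) \in \hat X \quad \text{for all } x \ne 0 .
\end{equation}
For $v'=v$ such a point $P$ exists by Lemma~\ref{lem:basic}~(iii). Taking for $x$ the $i$-th unit vector, we obtain~(i).

We pass to the standard form, with $d=-h \le 0$. Then \eqref{F1} reads $\sum b_j < p+h$. Because of $p(h+1) \ge p+h$, it implies that
\begin{equation}\label{eq:few}
\text{fewer than $p$ indices $j$ satisfy } b_j > h .
\end{equation}

\emph{Claim.} Let $y \in \CC^q$ be such that $y_j \ne 0$ only if $v_j \in \cone(v')$. If $\grad(g)$ vanishes at $(0,y)$ but at no $(x,y)$ with $x \ne 0$, then at least $p$ indices $t$ satisfy $\det(w_t,v')<\det(\mu,v')$.

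Indeed, the partial derivatives $\partial g/\partial T_t(x,y)$, regarded as polynomials in $x$, have the origin of $\CC^p$ as their only common zero. So at least $p$ of them are non-constant. For such an index $t$, the degree $\mu-w_t$ is a sum of at least one $u_i$ and a multiple of $v'$. Hence $\det(\mu-w_t,v')>0$, as claimed.

For $v'=v$ the conclusion of the claim contradicts~\eqref{eq:few}. In view of~\eqref{eq:line}, we conclude that $\bar X$ is smooth at all points $P$ with $\omega_P=\cone(v)$.

We prove (ii). Suppose $\mu=v_j$. As the grading is pointed and $g$ has no linear term, $g$ does not depend on $y_j$. For $x \ne 0$, the point with first coordinates $x$, with $y_j=1$ and with all further coordinates zero therefore lies in $\hat X$. The gradient of $g$ at this point equals the one at $(x,0)$. So the claim applies to $y=0$ and $v'=v$, which contradicts~\eqref{eq:few}.

We prove (iii). Suppose $m_0=1$ and take $P$ with $\omega_P=\cone(v)$. Then $P$ lies on the $y_1$-axis, so $g$ contains no power of $y_1$. Since $P$ is a smooth point, $g$ has a monomial $y_1^\nu T_t$. This forces $w_t \in \QQ v$ and hence $T_t=y_1$, a contradiction.

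We prove (iv). By Lemma~\ref{lem:generate}~(i), all generator degrees on $\cone(v')$ are primitive and hence equal to $v'$. The corresponding coordinate subspace $\CC^s$ lies in $\bar X$. It suffices to show that $\bar X$ is smooth along $\CC^s \setminus \{0\}$. For then the restrictions of the $\partial g/\partial T_t$ to $\CC^s$ have the origin as their only common zero, and so at least $s$ of them are non-constant. Each of these gives $\mu-w_t \in \ZZ_{>0}v'$, and then $w_t$ is outer.

For $v'=v$, smoothness is already established. As $v$ is inner whenever there is an inner degree, we find an index $j$ with $b_j=h$. By \eqref{F1} the remaining $b_j$ sum to less than $p$, so at most $p$ of all the $b_j$ are positive. Now let $v' \ne v$ and suppose that $\CC^s \setminus \{0\}$ contains a singular point of $\bar X$. By~\eqref{eq:line} and the claim, $p$ generator degrees lie strictly counter-clockwise from $v'$. Counting $v'$ as well, we obtain $p+1$ positive $b_j$, a contradiction.
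\end{proof}

We will repeatedly use that positive integers $\gamma_1,\dots,\gamma_N$ satisfy
\begin{equation}\label{eq:sumprod}
\gamma_1+\dots+\gamma_N - \gamma_1\cdots\gamma_N \ \le \ N-1,
\end{equation}
with equality only if at most one of them exceeds one. To see this, expand the product of the $1+(\gamma_j-1)$.

\begin{proposition}\label{prop:ample}
In Setting~\ref{set}, assume $\mu \in \lambda^\circ$. Then, for one of the two orientations, $\cone(v)$ contains the degrees of at least two variables, and $\det(u_i,v)=1$ holds for all $i$.
\end{proposition}

\begin{proof}
The second statement follows from the first by Lemma~\ref{lem:generate}~(ii). Suppose that $x_1$ and $y_1$ are the only variables with degree on the boundary of $\lambda$. By Lemma~\ref{lem:generate}, applied with $i=1$, the numbers $\gamma_j=\det(u,v_j)$, where $j \in J$, are pairwise coprime divisors of $\det(u,\mu)$. So their product is at most $\det(u,\mu)$, and~\eqref{eq:sumprod} gives
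$$
1 \ \le \ \det(u,-\KKK)
\ = \ \sum_{j \in J} \gamma_j - \det(u,\mu) - \sum_{i=2}^p \det(u_i,u)
\ \le \ (|J|-1)-(p-1).
$$
With $\varepsilon=|J|-q \in \{0,1\}$, this says $q+\varepsilon \ge p+1$. The opposite orientation gives $p+\varepsilon \ge q+1$. Hence $\varepsilon=1$ and $p=q$, and both estimates are equalities. Moreover, $r \ge 6$ implies $p=q \ge 3$.

Equality means the following. We have $\det(u_i,u)=1$ and $\det(v,v_j)=1$ for all $i,j \ge 2$. At most one of the $\det(u,v_j)$ and at most one of the $\det(u_i,v)$ exceed one. So there are $i,j \ge 2$ with $\det(u_i,v)=\det(u,v_j)=1$. Then $\det(u_i+v_j,u)$ and $\det(u_i+v_j,v)$ both vanish. Thus $u_i+v_j=0$, which is impossible for a pointed grading.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Parts I and II show that the specifying data of any $X$ as in Setting~\ref{set} occur in the theorem. Part~III constructs the varieties, and Part~IV treats deformations.

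In Parts I and II, Propositions~\ref{prop:notample} and~\ref{prop:ample} allow us to assume that the data are in standard form, that $\lambda$ is the positive quadrant and that \eqref{F1} and \eqref{F2} hold. If the middle column is present, we write $c_0=\beta$. Then $\delta_{1j}=c_j$ for all $j \in J$, and $\delta_{ij}=c_j-a_ib_j$ for $j \ge 1$.

\begin{lemma}\label{lem:rows}
In this situation, the following holds.
\begin{enumerate}
\item[(i)] For fixed $i$, the $\delta_{ij}$, where $j \in J$, are pairwise coprime divisors of $e+a_id$.
\item[(ii)] If $a_p=0$, then $c_j=1$ for every non-pure $v_j$. If $a_p>0$, then $c_j \ge 2$ whenever $b_j>0$.
\item[(iii)] If $m_0=2$ and $m_+=1$, then $e=c_jc_{j'}$, where $y_j,y_{j'}$ are the pure variables.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), apply the surjection $\det(u_i,\cdot) \colon \ZZ^2 \to \ZZ$ to Lemma~\ref{lem:generate}~(i) and~(ii). Assertion~(ii) follows from Lemma~\ref{lem:generate}~(iii) and from $\delta_{pj}>0$. For (iii), set the outer variable equal to zero in $g$. The result is irreducible and involves only $y_j,y_{j'}$. By (i), it is a binary form of degree $e/(c_jc_{j'})$ in $y_j^{c_{j'}}$ and $y_{j'}^{c_j}$. So this degree equals one.
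\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, Part I]
Here we treat the case $\mu \notin \lambda$, that is, $d=-h<0$. Let $B$ be the set of all $j$ with $b_j>0$. Every $v_j$ with $j \notin B$ is inner and hence equals $(0,1)$. Lemma~\ref{lem:basic}~(iv) gives $|B| \ge 3$, and Proposition~\ref{prop:notample}~(iv) gives $q-|B| \le |B|$.

Suppose $a_p>0$. By Lemma~\ref{lem:rows}, the $c_j$ with $j \in B$ are at least three pairwise coprime divisors of $e$, all greater than one. Therefore
$$
c_1+\dots+c_q \ \le \ \sum_{j \in B}(c_j+1) \ \le \ \prod_{j \in B} c_j \ \le \ e .
$$
The middle inequality holds for the numbers $2,3,5$, and it persists if one enlarges an entry or adds a further one. This contradicts~\eqref{F2}.

So all $a_i$ vanish, and $c_j=1$ holds for every non-pure $v_j$. The inner degrees are thus the columns $(-b,1)$ with $b<h/e$. An outer degree has second coordinate one, so $\mu-v_j \in \ZZ_{>0}(-b,1)$ means that $e \ge 2$ and $v_j=\mu-(e-1)(-b,1)$. Hence Proposition~\ref{prop:notample}~(iv) gives $e \ge 2$ and condition~(b) of Type~4. By Proposition~\ref{prop:notample}~(ii) and Lemma~\ref{lem:rows}~(i), the tuple $(c_1,\dots,c_q;e)$ is a weight system. Condition~(a) is Lemma~\ref{lem:basic}~(iv) together with Lemma~\ref{lem:rows}~(iii). The data are of Type~4.
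\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, Part II]
Now let $\mu \in \lambda$, that is, $d \ge 0$. Then $b_2=0$ holds by Propositions~\ref{prop:notample}~(iii) and~\ref{prop:ample}.

We first show that every non-pure $v_j$ is primitive. Suppose that a prime $\ell$ divides $b_j$ and $c_j$. By Lemma~\ref{lem:generate}~(iii), the $a_i$ are pairwise incongruent modulo $\ell$, so $p \le \ell$. Since $d \ge \alpha$, inequality~\eqref{F1} gives $b_j<p$, and thus $b_j=0$. As $v_j$ is not pure, we have $d>0$. By Lemma~\ref{lem:rows}~(i), the prime $\ell$ divides all $e+a_id$. If there is no middle column, this gives $\ell \mid d$, whereas \eqref{F1} says $d<p \le \ell$. If there is a middle column, then $\ell$ divides $k(\beta+a_i\alpha)$ but, again by Lemma~\ref{lem:rows}~(i), none of the numbers $\delta_{i0}=\beta+a_i\alpha$. Hence $\ell \mid k$, and \eqref{F1} yields
$$
(k-1)\alpha \ < \ p \ \le \ \ell \ \le \ k .
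$$
This forces $\alpha=1$ and $p=\ell$. Then the $a_i$ represent all residues modulo $\ell$, and $\ell$ divides some $\beta+a_i$. This is a contradiction.

Lemma~\ref{lem:generate}~(iii) now shows that $\delta_{1j},\dots,\delta_{pj}$ are pairwise coprime for every non-pure $v_j$. We go through the possible cases.

\smallskip
\emph{Case $a_p>0$ and $b_q>0$.} The degree $v_q$ is not pure and $\delta_{1q}=c_q \ge 2$. Coprimality gives $\delta_{2q} \ne \delta_{1q}$, hence $a_2>0$. The data are of Type~6.

\smallskip
\emph{Case $d>0$ and $a_pb_q=0$.} We have $c_1=\dots=c_q=1$, by Lemma~\ref{lem:rows}~(ii) if $a_p=0$ and by primitivity if $b_q=0$. In the latter case, exchanging the coordinates of $\ZZ^2$ gives a standard form with $a_p=0$. With a middle column, the data are of Type~2. Without one, Lemma~\ref{lem:basic}~(iv) gives $p,q \ge 3$, and they are of Type~1.

\smallskip
\emph{Case $d=0$, $a_p=0$ and $b_q>0$.} By Lemma~\ref{lem:rows} and Proposition~\ref{prop:notample}~(ii), we have a weight system with $c_j=1$ whenever $b_j>0$. If $q=3$, then Lemma~\ref{lem:rows}~(iii) gives $e=c_1c_2$ with coprime $c_1,c_2 \ge 2$. So $e \ge c_1+c_2+1$, contradicting~\eqref{F2}. The data are of Type~3.

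\smallskip
\emph{Case $d=0$ and $b_q=0$.} Again we have a weight system, and $q \ge 3$ by Lemma~\ref{lem:basic}~(iv). The relation depends only on $y$, so $R_g$ is a polynomial ring over $R'=\CC[y]/\langle g\rangle$. Hence $R'$ is factorial. Moreover,
$$
\hat X \ = \ (\CC^p \setminus \{0\}) \times (\Spec R' \setminus \{0\}).
$$
So the second factor is smooth, and $\CC^*$ acts freely on it with weights $c_1,\dots,c_q$. By Proposition~\ref{prop:mds} and \eqref{F2}, the quotient is a smooth Fano variety of dimension $q-2$ with class group $\ZZ$ and Cox ring $R'$. For $q \le 4$ it would be $\PP_1$ or $\PP_2$, but $R'$ is not a polynomial ring. The data are of Type~5.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, Part III]
Take data as in the theorem. We use the words inner, pure, outer and the symbols $\delta_{ij}$, $m_0$, $m_+$, $x$, $y$, $y_0$ as before. All six types have the following properties.
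\begin{enumerate}
\item[(1)] The $\delta_{ij}$ are positive, so the grading is pointed. For fixed $i$ they are pairwise coprime divisors of $\det(u_i,\mu)>0$. For a fixed non-pure $v_j$ they are pairwise coprime.
\item[(2)] Inner degrees $v_j$ occur only in Type~4, and they satisfy $\delta_{ij}=1$.
\item[(3)] The degree $\mu$ is not a column of $Q$.
\item[(4)] The numbers $p,m_0,m_+$ satisfy the inequalities of Corollary~\ref{cor:ufd}, and $(m_0,m_+)=(2,1)$ occurs only in Type~4.
\end{enumerate}
These can be read off directly, except for (4) in Type~4 and (3), (4) in Type~6.

In Type~4, condition (b) provides an index $j$ with $b_j=h$, and by (a) at least two further $b_j$ are positive. So \eqref{F1} gives $p \ge 3$, and (4) follows.

In Type~6, property (3) is clear for $d>0$. For $d=0$ it holds because $c_q \ge 2$ divides $e$ and is coprime to all other $c_j$. From \eqref{F2} and \eqref{eq:sumprod} we get
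\begin{equation}\label{eq:type6}
p-1 \ \le \ a_1+\dots+a_p \ < \ \sum_{j \in J} c_j - e \ \le \ |J|-1 .
\end{equation}
As $p+|J| \ge 6$, this yields $m_0+m_+=|J| \ge 4$. If $m_0=0$, then $d \ge 1$ and $\alpha=0$, and \eqref{F1} gives $p \ge 3$. This settles~(4).

\smallskip
\emph{Factoriality.} Since $u_i$ is primitive, (1) shows $\mu \in \ZZ u_i+\ZZ v_j$. So $S_\mu$ contains a power of each pure $y_j$ and, for each $i$ and each outer $y_j$, a monomial $x_i^\xi y_j^\eta$ with $\xi,\eta>0$. Let $g \in S_\mu$ be general. If $(m_0,m_+)=(2,1)$, then by condition (a) setting the outer variable to zero leaves a combination of $y_j^{c_{j'}}$ and $y_{j'}^{c_j}$, which is irreducible. By Corollary~\ref{cor:ufd}, the ring $R_g$ is factorial. By (3), the relation has no linear term, so the variables are pairwise non-associated primes.

Let $\hat X \subseteq \bar X$ be the set where $x \ne 0$ and $y \ne 0$. Its complement is of codimension at least two, because $p,q \ge 2$. If $y_0$ is present, then $g$ restricts to a non-zero multiple of $y_0^k$ on each of the subspaces $x=0$ and $y=0$. Consequently, $\hat X=\bar X^{ss}(w)$ holds for every $w$ in the open positive quadrant.

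\smallskip
\emph{Freeness.} Suppose that the degrees of the non-zero coordinates of some $z \in \hat X$ lie in a sublattice $L \subseteq \ZZ^2$ of prime index $\ell$. Then $\ell$ divides $\delta_{ij}$ whenever $x_i$ and $y_j$ are non-zero at $z$. By (1) there is only one such $j \in J$, and by (2) the degree $v_j$ is not inner. If $v_j$ is pure, then the power of $y_j$ is the only monomial of $g$ that does not vanish at $z$. If $v_j$ is outer, then by (1) there is only one such $i$, and $x_i^\xi y_j^\eta$ is the only monomial that does not vanish at $z$. In both cases $g(z) \ne 0$, a contradiction. So $H$ acts freely on $\hat X$.

\smallskip
\emph{Smoothness.} By Bertini's theorem, $\bar X$ is smooth outside the common zero set of $S_\mu$. In view of the monomials found above, we only have to consider points $z \in \hat X$ at which all pure and outer variables vanish. Then we are in Type~4. Let $b$ be maximal such that a variable of degree $v'=(-b,1)$ is non-zero at $z$, and let $s$ be the number of variables of degree $v'$. By condition (b), there are $s$ variables $y_j$ with $\mu-v_j=(e-1)v'$. Since $v'$ spans a bounding ray of $\omega_z$, the value of $\partial g/\partial y_j$ at $z$ is the value of a form $f_j$ of degree $e-1$ in the $s$ variables of degree $v'$. The coefficients of these $s$ forms are distinct coefficients of $g$. So the $f_j$ are general and have no common zero except the origin. Thus $z$ is a smooth point.

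\smallskip
By Proposition~\ref{prop:mds}, the quotient $X=\hat X/H$ is a smooth projective $n$-fold with class group $\ZZ^2$ and Cox ring $R_g$, and every class in the open positive quadrant is ample. By \eqref{F1} and \eqref{F2}, it is Fano.

Its semiample cone is exactly the positive quadrant. Indeed, as in the proof of Lemma~\ref{lem:generate}, the set $\hat X$ has a point at which only $x_1,y_1,y_2$ may be non-zero. If $d=0$, then $b_2=0$ and the cone $\omega_z$ of this point is the quadrant. If $d \ne 0$, then $\hat X$ also has a point at which only $x_1,x_2,y_1$ may be non-zero, and the two cones intersect in the quadrant.
\end{proof}

For the last part we need a theorem of de Fernex and Hacon; see~\cite{dFH1}, \cite[Sec.~4]{dFH2} and~\cite[Thm.~6.1]{To}. In a smooth projective family of Fano varieties over a smooth curve, the class groups of the fibers form a local system, and \'etale locally the Cox rings of the fibers form a flat family. In particular, the dimension of each homogeneous component of the Cox ring is locally constant.

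\begin{proof}[Proof of Theorem~\ref{thm:main}, Part IV]
Fix data as in the theorem. Let $\hat Z \subseteq \CC^r$ be the set where $x \ne 0$ and $(y_j)_{j \in J} \ne 0$. Then $Z=\hat Z/H$ is a projective simplicial toric variety. Let $U \subseteq S_\mu$ be the set of all $g$ with the following two properties. First, $V(g) \cap \hat Z$ contains no critical point of $g$ and no point with non-trivial isotropy group. Second, if there is a middle column, then $y_0^k$ occurs in $g$. As $Z$ is complete, $U$ is open. The quotients $(V(g) \cap \hat Z)/H$ form a smooth projective family over $U$. Its fibers are Fano, because $V(g) \cap \hat Z$ is the set of $(-\KKK)$-semistable points of $V(g)$. By Lemma~\ref{lem:basic}, the family contains every smooth Fano variety for which Parts I and II lead to the given data.

Now let two varieties with data $(Q,\mu)$ and $(Q',\mu')$ from the theorem be deformation equivalent. Joining them by a chain of curves, we obtain an automorphism $\varphi$ of $\ZZ^2$ that identifies the Hilbert series of their Cox rings. The first of these is
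$$
(1-\chi^\mu) \prod_{t=1}^r (1-\chi^{w_t})^{-1}.
$$
In a product $\prod_w (1-\chi^w)^{\nu_w}$ over the non-zero lattice points of a pointed cone, the exponents $\nu_w$ are determined by the series; this follows by induction on the value of a positive linear form. By property (3) of Part~III, no factors cancel. So $\varphi$ maps $\mu$ to $\mu'$ and the columns of $Q$ to those of $Q'$.

A general relation then defines the same Fano variety for both data. By Part~III, the map $\varphi$ preserves the positive quadrant. So it is the identity or exchanges the coordinates. In the second case, $d=e' \ge 1$, and $c_1=\dots=c_q=1$ holds because $Q'$ is in standard form. Hence $(Q,\mu)$ is of Type~1 or~2, and by symmetry so is $(Q',\mu')$. The $b_j$ of each are the $a_i$ of the other, so they vanish.
\end{proof}

\section{Dimensions three to five}

Here we solve the conditions of Theorem~\ref{thm:main} for $r \le 8$.

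\begin{lemma}\label{lem:ws}
Every weight system satisfies $e \le 2\sigma$. Those with $\sigma \le 5$ are the ones listed in~\eqref{eq:ws}.
\end{lemma}

\begin{proof}
We have to show $\sum(c_j-1) \le e/2$. This is clear if at most one weight exceeds one. Otherwise let $c \ge 2$ be a weight and $c' \ge 2$ the product of the others. By~\eqref{eq:sumprod},
$$
\sum(c_j-1) \ \le \ c+c'-2 \ \le \ cc'/2 \ \le \ e/2.
$$
The list is obtained by going through the divisors of $e=2,\dots,10$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
\emph{Types 1 and 2.} The inequalities read $d+|b|<p$ and $e<q$ in Type~1. In Type~2 they read $(k-1)\alpha+|b|<p$ and $(k-1)\beta<q$. The list $b$ has at most $q-1$ entries. If $b \ne \emptyset$, then $p \ge 3$. If $b=\emptyset$, we exchange the coordinates to achieve $p \ge q$, and also $d \le e$ if $p=q$. The table shows the solutions.

\smallskip
\emph{Types 3 and 5.} For a weight system, \eqref{F2} says $\sum a_i<q-\sigma$. This gives the entries of Type~5. In Type~3 we choose an element of $W_q$ and a non-empty list $b$ with $|b|<p$ and at most $q-2$ entries, to be attached to weights equal to one. For $r \le 8$, the list $b$ has at most two entries. Every element of $W_4$, $W_5$ and $W_6$ has at least two weights equal to one, so all combinations occur.

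\smallskip
\emph{Type 4.} We have $p \ge 3$ and $q \ge 4$. One column equals $(-h,1)$. The $b_j$ of the other columns sum to at most $p-1$, and at least two of them are positive.

For $(p,q)=(3,5)$ this gives $b=(1,1,h)$. So $(0,1)$ occurs twice, and (b) forces $h=1$. Then $\mu$ is primitive, there is no pure column, and all $c_j$ equal one. Inequality \eqref{F2} leaves $e=2,3,4$.

For $q=4$ the columns $v_j$ are $(0,1)$, $(-h,1)$ and two non-inner ones, with first coordinates $-1,-1$ or, if $p=4$, possibly $-1,-2$. Condition (b) is satisfied. If all $c_j$ equal one, then $e \in \{2,3\}$, and (a) says $h<e$ in the first case and $h \le e$ in the second. For the weight system $(1,1,1,2;4)$ there is the pure column $(-h/2,2)$. The value $h=2$ gives the data with $\mu=(-2,4)$ in the table. For $h=4$ the column $(-1,1)$ is pure too, and (a) fails. The system $(1,1,2,3;6)$ would need the columns $(-h/3,2)$ and $(-h/2,3)$, whose first coordinates sum to at most $-5$.

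\smallskip
\emph{Type 6.} By~\eqref{eq:type6} we have $|J| \ge p+1$, so $p \le 3$.

Let $p=2$. Then \eqref{F1} says that $d=0$ and $b=(1)$, so $q=n+1$. Put $c'=c_q-a_2$. The remaining conditions say that $(c_1,\dots,c_n,c';e)$ belongs to $W_{n+1}$, and that $c_q>c'$ is a divisor of $e$ coprime to all weights of this system. By~\eqref{eq:ws}, either all these weights equal one and $c_q \ge 2$ is any divisor of $e \le n$, or the system is $(3;6)$ with $(c_q,c')=(2,1)$, or it is $(2;6)$ with $(c_q,c')=(3,1)$ or $(3,2)$. These are the listed cases.

Let $p=3$, so that $|J|=n$. By~\eqref{eq:type6} we have $\sum_{j \in J} c_j-e \ge 3$. If the $c_j$, where $j \in J$, formed a weight system with $e$, it would have $\sigma \le 2$, which contradicts $c_q \ge 2$. So some $c_j$ equals $e$. By coprimality, $c_q=e$ and all other $c_j$ equal one, and then $b_j=0$ for $1 \le j<q$. Now \eqref{F2} reads $a_2+a_3 \le n-2$. Inequality \eqref{F1} leaves $(b_q,d)=(1,0),(2,0),(1,1)$ without a middle column, or $b_q=1$, $v_0=(1,1)$ and $\mu=(2,2)$.

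If $a_2=a_3=1$, then $\delta_{2q}=\delta_{3q}$ must equal one. So $e=b_q+1$, and all four cases occur for $n=4,5$. If $(a_2,a_3)=(1,2)$, then $n=5$ and $e>2b_q$, which excludes the middle column. Moreover, $e-b_q \ge 2$ divides $e+d$ and hence $b_q+d \le 2$. This gives $b_q=d=1$ and $e=3$, and these data satisfy all conditions.

\smallskip
Adding up by type, we obtain
$$
\begin{array}{c|rrrrrr|r}
\text{Type} & 1&2&3&4&5&6& \text{Total}\\ \hline
n=3 & 5&3&4&0&0&2&14\\
n=4 & 17&12&18&4&11&9&71\\
n=5 & 48&29&48&13&33&13&184
\end{array}
$$
By Theorem~\ref{thm:main}, these are the numbers of deformation families.
\end{proof}

\section{Anticanonical degrees and the number of families}

One formula gives the anticanonical degree in all six types. For $w=(w',w'') \in \ZZ^2$ write $w(s)=w's+w''$.

\begin{proposition}\label{prop:degree}
For $X$ as in Theorem~\ref{thm:main} and $\kappa=-\KKK$, we have
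$$
(-\KKK)^n \ = \ \sum_{a \in \{a_1,\dots,a_p\}} \Res_{s=a} \ \frac{\kappa(s)^n\,\mu(s)}{w_1(s) \cdots w_r(s)} \, ds .
$$
\end{proposition}

\begin{proof}
The variety $X$ is a divisor of class $\mu$ in the toric variety $Z$ from Part~IV. The rational Chow ring of $Z$ is the symmetric algebra of $\QQ^2$ modulo the products $\prod_i u_i$ and $\prod_{j \in J} v_j$; see~\cite[Sec.~12.5]{CLS}. For a form $F$ of degree $r-2$, let $\rho(F)$ be the sum of the residues of $F(s)/\prod_t w_t(s)$ at the points $a_i$. No $v_j(s)$ vanishes at these points, so $\rho$ is zero on multiples of $\prod u_i$. It is zero on multiples of $\prod v_j$ by the residue theorem. On the product of all columns except $u_1$ and $v_1$, both $\rho$ and the degree map of $Z$ take the value $1/c_1$. So $\rho$ is the degree map, and we apply it to $\kappa^n\mu$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:four}]
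Write each item of~\cite[Thm.~1.1]{HLM} in the basis formed by the primitive generators of its semiample cone. The items then distribute over the types as follows.
\begin{center}
\begin{tabular}{clc}
\toprule
Type & Numbers in~\cite{HLM} & Missing \\
\midrule
1 & 1--12, 16--20 & 0\\
2 & 26--32, 50, 51 & 3\\
3 & 22--25, 34--47 & 0\\
4 & 13--15, 33 & 0\\
5 & 58--67 & 1\\
6 & 21, 48, 49, 52--57 & 0\\
\bottomrule
\end{tabular}
\end{center}
The missing data are those of Type~2 with $(p,q)=(4,2)$ and $b_2>0$, and the one of Type~5 with weight system $(1^5;4)$. These are Nos.~68 to~71, and Proposition~\ref{prop:degree} gives their degrees.
\end{proof}

\begin{remark}
The omission can also be seen from numerical invariants. The values $\KKK^4=130,30,32$ do not occur in~\cite[Thm.~1.1]{HLM}. The value $80$ occurs there for Nos.~3 and~60. Counting monomials gives $h^0(X,-\KKK)=24$ for both of them, and $h^0(X,-\KKK)=25$ for No.~70.
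\end{remark}

We finish with explicit bounds, which make Theorem~\ref{thm:main} a finite list in each dimension.

\begin{proposition}\label{prop:bounds}
All data of Theorem~\ref{thm:main} satisfy
$$
c_j \le e<2r, \qquad |d|<2r^2, \qquad \sum a_i<r, \qquad \sum b_j<r+\max(0,-d).
$$
\end{proposition}

\begin{proof}
The $c_j$ divide $e$. Inequalities \eqref{F2} and \eqref{eq:sumprod} give $\sum a_i<|J|$, and \eqref{F1} gives the bound on $\sum b_j$. If $d \ge 0$, then $d \le 2(d-\alpha)$, and \eqref{F1} yields $b_q<p$ and $b_q+d<2p$.

We bound $e$ and may assume $e \ge 2$. If no $c_j$ with $j \in J$ equals $e$, then we have a weight system with $\sigma<|J|$, and Lemma~\ref{lem:ws} gives $e<2r$. Otherwise we are in Type~6 and $c_q=e$. The number $\delta_{2q}=e-a_2b_q$ divides $e+a_2d$ and hence $a_2(b_q+d)$. It is coprime to $\delta_{1q}=e$ and hence to $a_2$. Therefore
$$
e \ \le \ a_2b_q+b_q+d \ < \ a_2(p-1)+2p \ < \ |J|+2p \ < \ 2r.
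$$
Finally, in Type~4 one $b_j$ equals $h$ and all others are less than $p$. One of the others satisfies $b_j/c_j \ge h/e$, so $h<ep<2r^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:growth}]
Let $P(N)$ be the number of partitions of $N$. By the formula of Hardy and Ramanujan, $\log P(N) \sim \pi\sqrt{2N/3}$.

At most $\log_2(2r)$ of the $c_j$ exceed one, because their product divides $e$. By Proposition~\ref{prop:bounds}, there are $\exp(O(\log^2 n))$ choices for the type, for $p$, $q$, $\mu$, $v_0$ and for the columns with $c_j>1$. The rest of the data is determined by a partition of an integer less than $r$. In Types~5 and~6 this partition is formed by the $a_i$, since there $c_j=1$ implies $b_j=0$. In Types~1 to~4 it is formed by the remaining $b_j$, where in Type~4 we leave out one that equals $h$. Thus
$$
\log N(n) \ \le \ \log P(r)+O(\log^2 n).
$$

For the lower bound, take Type~1 with $q=\lceil n^{2/3}\rceil$ and $\mu=(1,1)$. Each partition $b$ of $p-2$ into at most $q-1$ parts gives a separate family. By Erd\H{o}s and Lehner~\cite{ErLe}, almost all partitions of $N$ have $O(\sqrt N \log N)$ parts. Hence $N(n) \ge (1-o(1))P(p-2)$, and $p \sim n$ gives the assertion.
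\end{proof}

\end{document}
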